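# An elementary proof of the equivariant bijection above the Dade–Glauberman–Nagao correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu constructed bijections of irreducible Brauer characters above the Dade–Glauberman–Nagao correspondence that respect Galois automorphisms, conjugation, restriction and vertices. The proof relies on Dade's fusion splitting theorem. We give a short proof of the full statement that uses neither that theorem nor the theory of endo-permutation modules. All the bijections come from one bimodule, which we construct by counting the Jordan blocks of one matrix and taking a greatest common divisor of rational functions.

## 1. Introduction

Fix a prime $p$ and a sufficiently large $p$-modular system $(\mathcal K,\mathcal O,F)$ with $F$ finite. Let $\mathcal H$ be a group of automorphisms of $\mathcal K$ that preserve $\mathcal O$ and induce all automorphisms of $F$. If a $p$-group $Q$ acts on a finite group $N$, the Brauer homomorphism $\mathrm{Br}_Q:(FN)^Q\to FC_N(Q)$ deletes the terms outside $C_N(Q)$. The defect groups of a block are the maximal $p$-subgroups whose Brauer homomorphism does not kill its idempotent. They form one conjugacy class.

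The Dade–Glauberman–Nagao (DGN) correspondence is defined by the following classical fact; see [NT, Chapter V, Theorems 5.16 and 12.1].

> **(DGN)** Let $N\trianglelefteq M$ with $M/N$ a $p$-group. Let $\theta\in\mathrm{IBr}(N)$ be $M$-invariant of defect zero, with block idempotent $e_\theta\in FN$. Then $e_\theta$ is also a block idempotent of $FM$, and each of its defect groups $D$ is a complement to $N$ in $M$. Moreover $\mathrm{Br}_D(e_\theta)=e_\varphi$ for a character $\varphi\in\mathrm{IBr}(C_N(D))$ of defect zero.

The character $\varphi$ is the *DGN correspondent* of $\theta$. We write $\mathrm{IBr}(S\mid\theta^{\mathcal H})$ for the set of irreducible Brauer characters of $S$ lying over some $\mathcal H$-conjugate of $\theta$.

**Theorem A** (Fu [Fu]). *Let $N\le M$ be normal subgroups of a finite group $G$, and let $\theta,D,\varphi$ be as in* (DGN), *with $M/N$ a $p$-group. Assume that the orbit $\theta^{\mathcal H}$ is $G$-stable. Put $C=C_N(D)$ and $H=N_G(D)$. Then there are $\mathcal H$-equivariant bijections*
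$$\Delta_S:\mathrm{IBr}(S\mid\theta^{\mathcal H})\longrightarrow \mathrm{IBr}(S\cap H\mid\varphi^{\mathcal H})\qquad(N\le S\le G)$$
*with the following properties, for all $\chi\in\mathrm{IBr}(S\mid\theta^{\mathcal H})$.*

1. *$\Delta_S(\chi)^g=\Delta_{S^g}(\chi^g)$ for $g\in H$.*
2. *$\Delta_S(\chi)_{T\cap H}=\Delta_T(\chi_T)$ for $N\le T\le S$, where $\Delta_T$ is extended additively.*
3. *$\Delta_N(\theta)=\varphi$.*
4. *For each vertex $V_1$ of $\chi$ there is a vertex $V_2$ of $\Delta_S(\chi)$ with $V_1N=V_2N$.*

### Previous work

Correspondences of this kind go back to Dade [D2]. Their difficult ingredient is his *fusion splitting theorem*. It concerns a matrix algebra $A$ with a basis permuted by a $p$-group $P$, and extends the Brauer map on $(A^P)^\times$ to a homomorphism on the normalizer of $P$. Puig [P] outlined a proof, which is completed in [Li, Theorem 7.9.1]. Turull [Tu] proved a version allowing field automorphisms and used it for ordinary characters above the Glauberman correspondence. To my knowledge, the existing proofs of the splitting theorem rest on Dade's classification of endo-permutation modules for abelian $p$-groups [D1].

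Ladisch [La] strengthened Turull's result to Morita equivalences over $\mathbb F_p$ and $\mathbb Q_p$ in the defect zero setting, using magic representations and Dade algebras. Fu proved Theorem A by quoting [Tu, Theorem 4.5] for abelian $p$-groups and extending it by induction. The proof then compares cohomology classes, converts their equality into an order relation between $\mathcal H$-triples, and assembles the bijections by Clifford theory. Later work adds compatibility with blocks [FFZ] and treats ordinary characters in blocks of central defect [Ch]. The last paper, from 2026, still takes the splitting theorem as an input.

### What is new

The statement of Theorem A is Fu's. The new contribution is the direct proof of Proposition 1 below, which replaces the splitting theorem and the theory behind it by linear algebra and unique factorization. It produces a bimodule with an actual action of $H$. As a result, the proof of Theorem A also needs no projective representations, cocycles, character triples or Clifford correspondence.

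Besides (DGN), which is needed to state the theorem, we use only textbook facts: the theorems of Wedderburn, Skolem–Noether and Krull–Schmidt, the Morita equivalence between two matrix algebras, the dimension of the centralizer of a nilpotent matrix, and Higman's criterion with the basic properties of vertices.

Several ideas have antecedents. Generic Jordan types are studied in [FPS], and Step 3 below is in the spirit of the description of endotrivial modules by Jordan type in [CFP, Theorem 5.6]. For a group of order $p$, the description of the Glauberman correspondent by Tate cohomology is due to Alperin and Dade; see [Co, Theorem 1.4.3]. Step 5 is a form of the familiar vanishing of $H^1$ for permutation lattices. Induction along a normal series of $D$ is also used in [Fu]. Extending a Morita equivalence by a diagonal action, as in Section 4, is an idea of Marcus [M]. No result from these papers is used in the proof.

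## 2. An equivariant bimodule

Let $A=M_m(E)$ and $B=M_l(E)$ for a field $E$. By an *$(A,B)$-bimodule* we mean an $A\otimes_EB^{\mathrm{op}}$-module, so $E$ acts in the same way on both sides. Every bimodule is a direct sum of copies of the simple bimodule $M_{m\times l}(E)$, which induces a Morita equivalence. If $B'$ is a third matrix algebra over $E$, the tensor product over $B$ of the simple $(A,B)$- and $(B,B')$-bimodules is the simple $(A,B')$-bimodule.

Suppose that a group $H$ acts on $A$ and $B$ by ring automorphisms. An additive action of $H$ on a bimodule $X$ is *compatible* if
$${}^h(axb)={}^ha\;{}^hx\;{}^hb\qquad(h\in H,\ a\in A,\ x\in X,\ b\in B).$$

If a $p$-group $P$ acts on an algebra $A$ over a field of characteristic $p$, the *Brauer quotient* is
$$A(P)=A^P\Big/\sum_{Q<P}\mathrm{Tr}_Q^P(A^Q).$$
We write $\bar a$ for the image of $a\in A^P$. If $P$ permutes a basis of $A$, the orbit sums form a basis of $A^P$, and the sums over nontrivial orbits span the denominator. Thus $\dim A(P)$ is the number of fixed basis elements.

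**Proposition 1.** *Let $E$ be a finite field of characteristic $p$, and let a finite group $H$ act on $A=M_m(E)$ by ring automorphisms. Let $P\trianglelefteq H$ be an elementary abelian $p$-group that acts $E$-linearly and permutes an $E$-basis of $A$. Suppose that $B=A(P)$ is isomorphic to $M_l(E)$ as an $E$-algebra, with $l\ge1$.*

*Then the simple $(A,B)$-bimodule $X$ has a compatible action of $H$ with the following property. If $c\in C_H(P)$ acts on $A$ as conjugation by $a\in(A^P)^\times$, then ${}^cx=ax\bar a^{-1}$ for all $x\in X$.*

*Proof.* We first construct the bimodule over a field of rational functions, as a subquotient of the matrix algebra itself. Then we descend to $E$.

By Skolem–Noether, each $d\in P$ acts as conjugation by a unit of $A$, and the $p$-th power of this unit is a scalar. The map $z\mapsto z^p$ is bijective on $E^\times$, so exactly one such unit $\rho(d)$ satisfies $\rho(d)^p=1$. Uniqueness gives
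$${}^h\rho(d)=\rho(hdh^{-1})\qquad(h\in H).$$
Taking $h\in P$ shows that the units $\rho(d)$ commute. By uniqueness again, $\rho$ is a homomorphism.

Take one indeterminate $t_d$ for each $d\in P$. Let $R=E[t_d:d\in P]$, let $K$ be its field of fractions, and put $A_K=K\otimes_EA$ and $B_K=K\otimes_EB$. The group $H$ acts on $E=Z(A)$. Extend its action to $R$, $K$ and $A_K$ by ${}^ht_d=t_{hdh^{-1}}$. Note that $P$ acts trivially on $K$. Define
$$u=\sum_{d\in P}t_d(d-1)\in KP,\qquad v=\sum_{d\in P}t_d(\rho(d)-1)\in A_K.$$
Then $u^p=0$ and $v^p=0$. The matrix $v$ is fixed by $H$ and commutes with $A^P$.

**Step 1.** *On a finite-dimensional $KP$-module induced from a proper subgroup $Q$, all Jordan blocks of $u$ have size $p$.*

The claim says that the module is free over $K[y]/(y^p)$, with $y$ acting as $u$. This property is preserved by extensions. By transitivity of induction we may assume that $|P:Q|=p$. Every simple $KQ$-module is trivial, so it suffices to treat
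$$K[P/Q]=K[s]/(s^p),$$
where $1+s$ generates $P/Q$. If $d$ maps to $(1+s)^{n_d}$, then $u$ maps to $(\sum_d n_dt_d)s$ modulo $s^2$. The coefficient is nonzero, so $u$ acts as a unit times $s$. This is one Jordan block of size $p$.

**Step 2.** *The centralizer of $v$ in $A_K$ has dimension $l^2+(m^2-l^2)/p$ over $K$.*

Under the given action of $P$ on $A_K$, the element $u$ acts as
$$\delta(x)=\sum_d t_d\bigl(\rho(d)x\rho(d)^{-1}-x\bigr).$$
The permuted basis decomposes $A_K$ into $l^2$ trivial modules and modules induced from proper subgroups. By Step 1,
$$\dim_K\ker\delta=l^2+(m^2-l^2)/p.$$

We now transform $\delta$ into the commutator with $v$. For a monomial $\tau=\prod_d t_d^{n_d}$, put $\pi(\tau)=\prod_d\rho(d)^{n_d}$. This unit depends only on the exponents modulo $p$. The monomials with all exponents less than $p$ form a basis of $K$ over $K_0=E(t_d^p:d\in P)$. Hence there is a $K_0$-linear bijection $\Phi$ of $A_K$ such that
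$$\Phi(a\tau)=a\,\pi(\tau)\,\tau\qquad\text{for all }a\in A\text{ and all monomials }\tau.$$
For $x=a\tau$, the identity $\pi(t_d\tau)=\rho(d)\pi(\tau)=\pi(\tau)\rho(d)$ gives
$$\Phi(\delta(x))=\sum_d t_d\bigl(\rho(d)a-a\rho(d)\bigr)\pi(\tau)\tau=v\,\Phi(x)-\Phi(x)\,v.$$
By $K_0$-linearity, $\Phi(\delta(x))=v\Phi(x)-\Phi(x)v$ for all $x\in A_K$. So $\Phi$ maps $\ker\delta$ onto the centralizer of $v$. These two $K$-spaces have the same dimension over $K_0$. Since $[K:K_0]$ is finite, they have the same dimension over $K$.

**Step 3.** *For some $\lambda$ with $1\le\lambda<p$, the number $\mu$ of Jordan blocks of size $\lambda$ of the matrix $v\in M_m(K)$ satisfies $1\le\mu\le l$.*

Let $\lambda_1,\lambda_2,\ldots$ be the block sizes of $v$. They are at most $p$. By Frobenius's formula, the centralizer of $v$ has dimension $\sum_{i,j}\min(\lambda_i,\lambda_j)$. Multiply by $p$ and subtract $m^2=\sum_{i,j}\lambda_i\lambda_j$. Step 2 gives
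$$\sum_{i,j}\min(\lambda_i,\lambda_j)\bigl(p-\max(\lambda_i,\lambda_j)\bigr)=(p-1)\,l^2.$$
The right side is positive, so some size $\lambda<p$ occurs, say $\mu\ge1$ times. All terms on the left are nonnegative, so $\mu^2\lambda(p-\lambda)\le(p-1)l^2$. Since $\lambda(p-\lambda)\ge p-1$, we get $\mu\le l$.

**Step 4.** *The bimodule over $K$.*

Put
$$L_i=\{x\in A_Kv^i: xv=0\},\qquad Y=L_{\lambda-1}/L_\lambda.$$
Each $L_i$ is stable under $H$, under left multiplication by $A_K$, and under right multiplication by $A^P$. Considering the $m$ rows separately, we see that $\dim_KL_i$ is $m$ times the number of Jordan blocks of $v$ of size greater than $i$. Hence $\dim_KY=m\mu$.

We claim that the right action of $A^P$ on $Y$ factors through $B$. Let $Q<P$ and $b\in A^Q$. Regard $A_K$ now as a right $KP$-module, with $d$ acting as right multiplication by $\rho(d)$. Right multiplication by $\mathrm{Tr}_Q^P(b)$ is the composite of the $KP$-homomorphisms
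$$A_K\longrightarrow A_K\otimes_{KQ}KP\longrightarrow A_K$$
given by
$$x\mapsto\sum_{d\in P/Q}x\rho(d)b\otimes d^{-1}\qquad\text{and}\qquad x\otimes d\mapsto x\rho(d).$$
By Step 1, the kernel of $u$ on the middle module equals the image of $u^{p-1}$. Therefore
$$L_0\,\mathrm{Tr}_Q^P(b)\subseteq A_Kv^{p-1}\subseteq L_\lambda,$$
which proves the claim.

So $Y$ is an $(A_K,B_K)$-bimodule with $0<\dim_KY\le ml$. It must be the simple one, and we identify it with $M_{m\times l}(K)$. The action of $H$ that $Y$ inherits from $A_K$ is compatible with the actions of $A_K$ and $B$.

An element $c$ as in the statement fixes $E$ and every $t_d$. It therefore acts on $A_K$ as conjugation by $a$, and on $Y$ as $x\mapsto ax\bar a^{-1}$. It remains to find an $H$-stable simple $(A,B)$-subbimodule of $Y$.

**Step 5.** *Descent to $E$.*

Multiplication by matrix units shows that an $(A,B)$-subbimodule of $Y$ consists of all matrices with entries in some $E$-subspace of $K$. So the simple subbimodules are the sets $fX_0$, where $X_0=M_{m\times l}(E)$ and $f\in K^\times$. The group $H$ permutes them. As $H$ preserves $R$, it also permutes their $R$-spans $RfX_0$.

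Write ${}^hX_0=f_hX_0$ for $h\in H$. Let $f\in K^\times$ be a greatest common divisor of the finitely many $f_h$: the exponent in $f$ of each irreducible element of the factorial ring $R$ is the minimum of its exponents in the $f_h$. Then $RfX_0$ is the smallest set of the form $Rf'X_0$ that contains every ${}^hX_0$. It is therefore $H$-stable.

Since $R^\times=E^\times$, an equality $Rf'X_0=RfX_0$ forces $f'X_0=fX_0$. Hence $X=fX_0$ is $H$-stable. $\square$

**Remark.** Proposition 1 contains the splitting theorem for elementary abelian $P$, including field automorphisms. Write $A=\mathrm{End}_E(V)$, suppose that $P\le A^\times$, and let $H$ be the group of semilinear bijections of $V$ that normalize $P$. Then $H$ acts on the simple $B$-module $\mathrm{Hom}_A(X,V)$ by $(hf)(x)=hf({}^{h^{-1}}x)$, and each $a\in(A^P)^\times$ acts as $\bar a$.

## 3. The bimodule for the DGN correspondence

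From now on we use the notation of Theorem A, and we put $k=\mathbb F_p$. Field automorphisms act on group algebras through the coefficients, and so commute with Brauer homomorphisms.

**The groups.** For $g\in G$, the block $e_\theta^g$ of $M$ is a Galois conjugate of $e_\theta$, so the two have the same defect groups. Thus $D^g$ is $M$-conjugate to $D$, and $G=MH$. Also $M=ND$ and $[N\cap H,D]\le N\cap D=1$. Hence
$$G=NH,\qquad N\cap H=C.$$

**The algebras.** Let $E\subseteq F$ be the field generated by the coefficients of $e_\theta$, and let $\Gamma=\mathrm{Gal}(E/k)$. The block idempotents $e_\theta^\sigma$, for $\sigma\in\Gamma$, are distinct and hence orthogonal. They correspond to the characters in $\theta^{\mathcal H}$. Their sum $e$ lies in $kN$ and is fixed by $G$.

For $Q\le D$, put
$$\varepsilon_Q=\mathrm{Br}_Q(e_\theta),\qquad e_Q=\mathrm{Br}_Q(e),\qquad A_Q=kC_N(Q)e_Q.$$
We have $\varepsilon_Q\ne0$, because deleting further terms gives $e_\varphi$. So $Q$ lies in a defect group of the block $e_\theta$ of $NQ$. By (DGN), that defect group is a complement to $N$ in $NQ$, so it equals $Q$. By (DGN) again, $FC_N(Q)\varepsilon_Q$ is a matrix algebra over $F$. Thus $EC_N(Q)\varepsilon_Q$ is central simple over the finite field $E$, and is a matrix algebra over $E$ by Wedderburn's theorem.

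The idempotents $\varepsilon_Q^\sigma$, for $\sigma\in\Gamma$, are orthogonal and have sum $e_Q$. Hence the map
$$EC_N(Q)\varepsilon_Q\longrightarrow A_Q,\qquad a\longmapsto\sum_{\sigma\in\Gamma}a^\sigma \tag{$*$}$$
is a ring isomorphism, whose inverse is multiplication by $\varepsilon_Q$. We use it to regard $A_Q$ as a matrix algebra over $E$.

Put $A=A_1=kNe$ and $B=A_D=kCe_D$. The group $H$ acts on both by conjugation.

**Proposition 2.** *The simple $(A,B)$-bimodule $X$ has a compatible action of $H$ such that ${}^cx=cxc^{-1}$ for all $c\in C$ and $x\in X$.*

*Proof.* If $D=1$, take $X=A$. Otherwise, choose a series $1=D_0<\dots<D_r=D$ of normal subgroups of $H$ with elementary abelian factors, for example the Frattini series.

Consider consecutive terms $Q=D_{i-1}$ and $Q'=D_i$. The group $H/Q$ acts on $A_Q$ by conjugation. Its normal subgroup $P=Q'/Q$ fixes $\varepsilon_Q$, and $(*)$ is $P$-equivariant. So $P$ acts $E$-linearly on $A_Q$, and $A_Q$ is a direct summand of the permutation $EP$-module $EC_N(Q)$. Transitive permutation $EP$-modules have one-dimensional socle and so are indecomposable. By Krull–Schmidt, $P$ permutes an $E$-basis of $A_Q$.

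Deleting the terms outside $C_N(Q')$ identifies the Brauer quotient $(kC_N(Q))(P)$ with $kC_N(Q')$, and sends $e_Q$ to $e_{Q'}$. Hence
$$A_Q(P)=A_{Q'}.$$
This identification is $H$-equivariant. It is $E$-linear because deleting terms commutes with $(*)$. An element $c\in C$ centralizes $P$ and acts on $A_Q$ as conjugation by $ce_Q\in(A_Q^P)^\times$, whose image in $A_{Q'}$ is $ce_{Q'}$.

Proposition 1 now gives a simple $(A_Q,A_{Q'})$-bimodule $X_i$ with a compatible action of $H$, in which $c\in C$ acts as $x\mapsto cxc^{-1}$. Take
$$X=X_1\otimes_{A_{D_1}}X_2\otimes_{A_{D_2}}\cdots\otimes_{A_{D_{r-1}}}X_r$$
with the diagonal action of $H$. For $c\in C$, the inner factors $c^{-1}$ and $c$ cancel across each tensor sign, so ${}^cx=cxc^{-1}$. $\square$

## 4. Proof of Theorem A

Fix $X$ as in Proposition 2. For $N\le S\le G$, write $S'=S\cap H$, so that $S=NS'$ and $N\cap S'=C$. All modules are finite-dimensional. The simple $FSe$-modules afford exactly the characters in $\mathrm{IBr}(S\mid\theta^{\mathcal H})$, and the simple $FS'e_D$-modules afford exactly those in $\mathrm{IBr}(S'\mid\varphi^{\mathcal H})$.

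**The bijections.** For an $FSe$-module $U$ and an $FS'e_D$-module $W$, define
$$\begin{aligned}
\Delta_S(U)&=\mathrm{Hom}_A(X,U), & (hf)(x)&=h\,f({}^{h^{-1}}x),\\
\Psi_S(W)&=X\otimes_BW, & nh\,(x\otimes w)&=n\,({}^hx)\otimes hw,
\end{aligned}$$
where $h\in S'$ and $n\in N$. The field $F$ acts through $U$ and $W$.

By compatibility, the first formula defines an action of $S'$. For $c\in C$ it reads $(cf)(x)=f(xc)$. This is the usual $B$-module structure, so $\Delta_S(U)$ is an $FS'e_D$-module.

The second formula defines an action of $N\rtimes S'$. An element $c\in C$ acts in the same way whether it is taken in $N$ or in $S'$, because $cxc^{-1}\otimes cw=cx\otimes w$. So the action factors through $S$, and $\Psi_S(W)$ is an $FSe$-module.

Since $X$ induces a Morita equivalence between $A$ and $B$, the natural maps
$$\begin{aligned}
\Psi_S\Delta_S(U)&\to U, & x\otimes f&\mapsto f(x),\\
W&\to\Delta_S\Psi_S(W), & w&\mapsto(x\mapsto x\otimes w)
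\end{aligned}$$
are bijective. By the defining formulas they are $FS$-linear and $FS'$-linear, respectively. So $\Delta_S$ is an equivalence of module categories. On simple modules it induces the required bijection, which we also call $\Delta_S$.

**Galois equivariance.** Let $U$ afford $\chi$ and let $\sigma\in\mathcal H$. Then $\chi^\sigma$ is afforded by the module $U^\sigma$ that has the same underlying $kS$-module as $U$, with $z\in F$ acting as $z^{\sigma^{-1}}$. The $kS'$-module $\mathrm{Hom}_A(X,U)$ depends only on the $kS$-module $U$, and $F$ acts on it through $U$. Hence $\Delta_S(U^\sigma)=\Delta_S(U)^\sigma$.

**Property 1.** Let $g\in H$. The conjugate module $U^g$ is the space $U$ with $y\in S^g$ acting as $gyg^{-1}$. The map $f\mapsto\bigl(x\mapsto f({}^gx)\bigr)$ is an $F$-linear bijection $\Delta_S(U)^g\to\Delta_{S^g}(U^g)$. It commutes with each $h\in(S')^g$, since both composites send $f$ to the map $x\mapsto ghg^{-1}f({}^{gh^{-1}}x)$.

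**Property 2.** For $N\le T\le S$, the definition gives
$$\mathrm{Res}^{S'}_{T'}\Delta_S(U)=\Delta_T(\mathrm{Res}^S_TU).$$
The equivalence $\Delta_T$ carries composition factors to composition factors, with their multiplicities. Taking Brauer characters gives Property 2.

**Property 3.** By $(*)$, an element $z$ of the centre $E$ of $A$ acts as the scalar $z^\sigma\in F$ on a module in the block $e_\theta^\sigma$. The same holds for $B$ and the blocks $e_\varphi^\sigma$. If $U$ affords $\theta$, then $f(xz)=f(zx)=zf(x)$ for $f\in\Delta_N(U)$. So every $z\in E$ acts through $B$ on the simple module $\Delta_N(U)$ as the scalar $z$. This module therefore lies in the block $e_\varphi$ and affords $\varphi$.

**Property 4.** The equivalence $\Delta_N$ gives an algebra isomorphism
$$\mathrm{End}_{FN}(U)\longrightarrow\mathrm{End}_{FC}(\Delta_S(U)),\qquad\alpha\longmapsto(f\mapsto\alpha\circ f),$$
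which commutes with conjugation by $S'$. Let $N\le T\le S$. Taking $T'$-fixed points, we see that it maps $\mathrm{End}_{FT}(U)$ onto $\mathrm{End}_{FT'}(\Delta_S(U))$. A transversal of $T'$ in $S'$ is also a transversal of $T$ in $S$, so it carries $\mathrm{Tr}_T^S$ to $\mathrm{Tr}_{T'}^{S'}$. By Higman's criterion,
$$U\text{ is relatively }T\text{-projective}\iff\Delta_S(U)\text{ is relatively }T'\text{-projective}.$$

Let $V_1$ be a vertex of the simple module $U$. Taking $T=V_1N$ shows that $\Delta_S(U)$ has a vertex $V_2\le V_1N$. Taking $T=V_2N$ then shows that $V_2N$ contains a conjugate of $V_1$, and hence a conjugate of $V_1N$. Since $V_2N\le V_1N$, comparing orders gives $V_1N=V_2N$.

This completes the proof of Theorem A. $\square$
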